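\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The indecomposability criterion]{A short proof of the indecomposability criterion for arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

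\begin{abstract}
We give a short proof of the criterion of L\'opez Mart\'in and Sancho de Salas for semiorthogonal decompositions of perfect complexes on a noetherian scheme, in its absolute and relative forms. It rests on one observation: if a point lies in the support of both components, then some morphism from the first component to the second is nonzero on the fibre at that point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Semiorthogonal decompositions (SODs) cut the derived category of a scheme into simpler parts, and sections of the canonical sheaf are the main known obstruction to their existence. After the case of curves \cite{Ok11}, Kawatani and Okawa proved in \cite{KO} that on a smooth proper variety one of the two components of any SOD is supported on the canonical base locus. Spence \cite{Sp} studied Cohen--Macaulay varieties, and Okawa \cite{Ok23} proved a relative version for regular schemes. The general statement is due to L\'opez Mart\'in and Sancho de Salas \cite[Theorems 2.3 and 2.6]{LS}. The purpose of this note is to give a simpler proof of it.

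\medskip
\noindent{\bf Theorem} (Theorem \ref{t:main}). {\em Let $f\colon X\to T$ be a proper morphism of noetherian schemes and $\Perf(X)=\langle\cA,\cB\rangle$ a SOD. Assume that $T$ is affine or that the SOD is $T$-linear. Let $Y$ be an irreducible component of $X$; if $X-\Bs|f|$ is connected, $Y=X$ is also allowed. Then one of the following holds:
\begin{enumerate}
\item[(A)] $\Kos({\bf f}_x)\in\cA$ for all closed points $x\in Y-\Bs|f|$ and all systems of parameters ${\bf f}_x$, and $\supp(b|_Y)\subseteq\Bs|f|\cap Y$ for all $b\in\cB$.
\item[(B)] The same statement with $\cA$ and $\cB$ interchanged.
\end{enumerate}}
\medskip

The proof in \cite{LS}, like the one in \cite{KO}, begins by placing an object supported at $x$ in one of the two components. For a Koszul complex this takes several steps. Its two projections are shown to vanish on a punctured neighbourhood of $x$, a Mayer--Vietoris lemma shows that one of them vanishes at $x$ too, and then the triangle is split. Different points are compared by means of an extension theorem for perfect complexes, and a further lemma converts the result into a statement about supports (see Lemmas 1.14, 1.15 and 2.2 there). For smooth or regular schemes there is also a proof through Hochschild homology \cite[Section 5]{Pi}, \cite{Ok23}.

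We treat the supports first, and these steps become unnecessary. Let $x$ lie in the support of an object of $\cA$ and in that of an object of $\cB$. A chase with two triangles produces a morphism $g$ from an object of $\cA$ to an object of $\cB$ with $g(x)\neq0$ (Proposition \ref{p:key}). By duality $g\otimes s=0$ for each of the sections $s$ that define $\Bs|f|$, so $s(x)=0$. Thus the supports of $\cA$ and $\cB$ meet only in the base locus, and the theorem follows by connectedness. The Koszul complexes lie in one component just because their support is disjoint from that of the other.

At a closed point, Proposition \ref{p:key} needs only minimal free complexes over a local ring. Closed points are the ones considered in \cite{LS}, and they suffice when $X$ is Jacobson, for instance of finite type over a field. For the statement on supports over a general base they do not suffice (Example \ref{e:blowup}). We reach the remaining points with the standard fact that a morphism of perfect complexes on an open subset is a fraction of global morphisms. Since $s$ is evaluated at one point only, the argument also gives information in some cases where $\Bs|f|=X$ (Example \ref{e:embedded}).

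Several ingredients are taken from earlier work. Multiplying by a canonical section and applying duality is the idea of \cite{Ok11,KO}. Lemma \ref{l:duality} and its proof come from \cite{LS} (compare \cite[Lemma 2.7]{Ku}), as does the idea of reading this vanishing on fibres. The decomposition of $\OO_X$ is used as in \cite{KO,LS}, and the Koszul complexes are those of \cite{Sa}. Our contribution is Proposition \ref{p:key}, which we have not found in the literature, and the resulting order of the proof. Its diagram chase is akin to the one by which a SOD descends to a Verdier quotient \cite[Section 1]{Or}.

\subsubsection*{Conventions}
Schemes are noetherian. We write $D(X)$ for the derived category of $\OO_X$-modules with quasi-coherent cohomology, and $D^b_c(X)$ and $\Perf(X)$ for its subcategories of bounded coherent and of perfect complexes. Tensor products, duals $E^\vee$ and restrictions are derived. The support of $E$ is the set of points with nonzero stalk $E_x$; it is closed if $E\in D^b_c(X)$. A closed point always means a point that is closed in the ambient scheme.

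\section{Preliminaries}

\subsection{Fibres and base loci}
For any point $i_x\colon\Spec k(x)\to X$, the {\em fibre} of an object $E$ or a morphism $g$ of $D(X)$ is $E(x)=\bbL i_x^*E$ or $g(x)=\bbL i_x^*g$. These are graded vector spaces and graded linear maps, so $(g\otimes g')(x)=g(x)\otimes g'(x)$ is zero only if one of its factors is. We put
\[ h_x(E)=H^0(E(x)). \]
The functor $h_x$ takes exact triangles to exact sequences. It depends only on the stalk at $x$, and we also apply it to complexes of $\OO_{X,x}$-modules.

\begin{defin}[{\cite[Definition 1.2]{LS}}]
Let $f\colon X\to T$ be proper and let $f^!$ be the right adjoint of $\bbR f_*\colon D(X)\to D(T)$. For $N\in D^b_c(T)$ and a morphism $s\colon\OO_X\to f^!N$, put $V(s)=\{x\in X: s(x)=0\}$. The {\em base locus} of $f$ is $\Bs|f|=\bigcap_{N,s}\overline{V(s)}$.
\end{defin}

\subsection{Semiorthogonal decompositions}
A SOD $\Perf(X)=\langle\cA,\cB\rangle$ consists of two strictly full triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every perfect $E$ fits in an exact triangle $b\to E\to a\to b[1]$ with $a\in\cA$, $b\in\cB$. Then $\cA=\cB^\perp$ and $\cB={}^\perp\cA$. Given $f\colon X\to T$, the SOD is {\em $T$-linear} if $\cA$ and $\cB$ are stable under $-\otimes\bbL f^*t$ for all $t\in\Perf(T)$.

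\subsection{Koszul complexes and local morphisms}
Let $x$ be a closed point and ${\bf f}_x$ a system of parameters of $\OO_{X,x}$. The Koszul complex of ${\bf f}_x$ lies in degrees $\leq0$, its term of degree $0$ is $\OO_{X,x}$, and its differentials vanish modulo $\mathfrak m_x$. Regarded as a complex of skyscraper sheaves at $x$, it is denoted by $\Kos({\bf f}_x)$. It has support $\{x\}$, and it is perfect because near $x$ it is quasi-isomorphic to the Koszul complex of functions representing ${\bf f}_x$. The stalk and skyscraper functors are exact and adjoint, so
\begin{equation}\label{e:stalk}
\Hom_{D(X)}(E,\Kos({\bf f}_x))=\Hom_{D(\OO_{X,x})}(E_x,\Kos({\bf f}_x)_x).
\end{equation}

For non-closed points, and only for them, we replace \eqref{e:stalk} by the following fact \cite[Proposition 5.2.3]{TT}; see also \cite[Theorem 2.1]{Ne}.
\begin{enumerate}
\item[($*$)] If $U\subseteq X$ is open, $E,F\in\Perf(X)$ and $u\colon E|_U\to F|_U$ is a morphism in $D(U)$, there are morphisms $E\xrightarrow{w}K\xleftarrow{v}F$ in $\Perf(X)$ such that $v|_U$ is invertible and $w|_U=v|_U\circ u$.
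\end{enumerate}
(The references use fractions $E\leftarrow P\to F$. To obtain the form above, apply them to $u^\vee$ and dualize.)

\begin{lem}\label{l:target}
Let $a,b\in\Perf(X)$ and $x\in\supp(a)\cap\supp(b)$. After replacing $a$ and $b$ by suitable shifts, there are morphisms $a\xrightarrow{\varphi}K\xleftarrow{\psi}b$ in $\Perf(X)$ such that $h_x(K)\neq0$ and both $h_x(\varphi)$ and $h_x(\psi)$ are surjective.
\end{lem}

\begin{proof}
Represent $a_x$ by a minimal complex, that is, a bounded complex of finite free modules whose differentials vanish modulo $\mathfrak m_x$. Shift $a$ so that the lowest nonzero term is in degree $0$. A coordinate function on that term is a chain map $a_x\to\OO_{X,x}$, and by minimality it is surjective on $h_x$. Do the same for $b$.

If $x$ is closed, take $K=\Kos({\bf f}_x)$ and compose both maps with the inclusion $\OO_{X,x}\to K_x$, which is bijective on $h_x$. By \eqref{e:stalk} the composites are the stalks of morphisms $\varphi,\psi$ on $X$.

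Otherwise, extend $(a\oplus b)_x\to\OO_{X,x}$ to a neighbourhood of $x$, which is possible because $a\oplus b$ is perfect. Apply ($*$) with $E=a\oplus b$ and $F=\OO_X$, and take $(\varphi,\psi)=w$.
\end{proof}

\section{The criterion of indecomposability}

We first show that a common point of the supports of the two components is detected by a morphism. This involves neither properness nor Grothendieck duality.

\begin{prop}\label{p:key}
Let $\Perf(X)=\langle\cA,\cB\rangle$ be a SOD and let $x\in\supp(a)\cap\supp(b)$ for some $a\in\cA$, $b\in\cB$. Then there is a morphism $g\colon a''\to b'$ with $a''\in\cA$, $b'\in\cB$ and $g(x)\neq0$.
\end{prop}

\begin{proof}
Take $a\xrightarrow{\varphi}K\xleftarrow{\psi}b$ as in Lemma \ref{l:target}, and form the morphism of exact triangles
\[
\xymatrix{
a''\ar[r]^q\ar@{-->}[d]_g & a\ar[r]^{p\varphi}\ar[d]^\varphi & a'\ar@{=}[d]\\
b'\ar[r]^i & K\ar[r]^p & a'.
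}
\]
Here the lower row is the decomposition of $K$, with $a'\in\cA$ and $b'\in\cB$. The upper row completes $p\varphi$ to a triangle, so $a''\in\cA$.

By semiorthogonality $p\psi=0$. As $h_x(\psi)$ is surjective, $h_x(p)=0$. The upper row then shows that $h_x(q)$ is surjective. Hence $h_x(ig)=h_x(\varphi q)$ is a surjection onto $h_x(K)\neq0$, and so $g(x)\neq0$.
\end{proof}

The next lemma is contained in the proof of \cite[Theorem 2.6]{LS}. We include the argument for completeness.

\begin{lem}\label{l:duality}
Let $f\colon X\to T$ be proper and $\Perf(X)=\langle\cA,\cB\rangle$ a SOD. If $T$ is affine or the SOD is $T$-linear, then $\Hom(a,b\otimes f^!N)=0$ for all $a\in\cA$, $b\in\cB$ and $N\in D(T)$.
\end{lem}

\begin{proof}
By adjunction this group is $\Hom(c,N)$ with $c=\bbR f_*(a\otimes b^\vee)\in D^b_c(T)$, so it suffices to see that $c=0$. For affine $T$ this follows from $\bbR\Gamma(T,c)=\RHom(b,a)=0$.

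In the $T$-linear case, the projection formula gives
\[ \bbR\Gamma(T,c\otimes t)=\RHom(b,a\otimes\bbL f^*t)=0\qquad\text{for all }t\in\Perf(T). \]
If $c\neq0$, let $H^m(c)$ be its highest nonzero cohomology sheaf and $y$ a closed point of the support of this sheaf. Then $H^m(T,c\otimes\Kos({\bf f}_y))=H^m(c)_y\big/({\bf f}_y)H^m(c)_y$ is nonzero by Nakayama's lemma, a contradiction.
\end{proof}

\begin{thm}\label{t:main}
Let $f\colon X\to T$ be a proper morphism and $\Perf(X)=\langle\cA,\cB\rangle$ a SOD. Assume that $T$ is affine or that the SOD is $T$-linear.

{\rm (1)} For all $a\in\cA$, $b\in\cB$ and $s\colon\OO_X\to f^!N$, one has $\supp(a)\cap\supp(b)\subseteq V(s)$. In particular, $\supp(a)\cap\supp(b)\subseteq\Bs|f|$.

{\rm (2)} Let $Y$ be an irreducible component of $X$; if $X-\Bs|f|$ is connected, $Y=X$ is also allowed. Then one of the following holds:
\begin{enumerate}
\item[(A)] $\Kos({\bf f}_x)\in\cA$ for all closed points $x\in Y-\Bs|f|$ and all systems of parameters ${\bf f}_x$, and $\supp(b|_Y)\subseteq\Bs|f|\cap Y$ for all $b\in\cB$.
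\item[(B)] The same statement with $\cA$ and $\cB$ interchanged.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $x\in\supp(a)\cap\supp(b)$ and take $g$ as in Proposition \ref{p:key}. The morphism $g\otimes s\colon a''\to b'\otimes f^!N$ is zero by Lemma \ref{l:duality}. Since $g(x)\neq0$, we get $s(x)=0$.

(2) The set $W=Y-\Bs|f|$ is connected or empty, either by hypothesis or because it is open in an irreducible space. Decompose $\OO_X$ by a triangle $b_0\to\OO_X\to a_0\to b_0[1]$. The closed sets $\supp(a_0)$ and $\supp(b_0)$ cover $X$, and by (1) they do not meet in $W$. So one of them contains $W$.

Suppose $W\subseteq\supp(a_0)$. By (1), $\supp(b)\cap W=\emptyset$ for every $b\in\cB$, which is the second half of (A). Perfect complexes with disjoint supports are orthogonal in both directions, so $\Kos({\bf f}_x)\in\cB^\perp=\cA$ for every closed point $x\in W$. If $W\subseteq\supp(b_0)$, the same argument with ${}^\perp\cA=\cB$ gives (B).
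\end{proof}

\begin{rem}
Part (2) is Theorem 2.3 of \cite{LS} when $T$ is affine, and Theorem 2.6 of \cite{LS} in the $T$-linear case. There the second half of each alternative is stated as a consequence of the first half. This implication follows from (2) whenever $Y-\Bs|f|$ contains a closed point $x$: if $\Kos({\bf f}_x)\in\cA$, then (B) fails because $\cA\cap\cB=0$, so (A) holds, and symmetrically. If there is no such point, both first halves are vacuous, and the assertion must be read as in (2); see Example \ref{e:blowup}.
\end{rem}

\section{Examples}

Our first example shows why non-closed points have to be treated.

\begin{eg}\label{e:blowup}
Let $T$ be the spectrum of a regular local ring of dimension $2$, and let $f\colon X\to T$ be the blow-up of its closed point, with exceptional curve $C$. Since $\bbR f_*\OO_X=\OO_T$ and $T$ is regular, $\cA=\ker\bbR f_*$ and $\cB=\bbL f^*\Perf(T)$ form a SOD of $\Perf(X)$, with $\OO_C(C)\in\cA$ and $\OO_X\in\cB$. Theorem \ref{t:main}(1) gives $C\subseteq\Bs|f|$, and the canonical section of $f^!\OO_T\simeq\OO_X(C)$ shows that $\Bs|f|=C$.

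Every closed point of $X$ lies on $C$, because $f$ is proper. So the conditions on Koszul complexes in (A) and in (B) are both vacuous. The conditions on supports are not: the one in (B) holds and the one in (A) fails.
\end{eg}

No closure of $V(s)$ is taken in Theorem \ref{t:main}(1). This can make a difference.

\begin{eg}\label{e:embedded}
Let $f\colon X\to\Spec k$ be an irreducible proper curve over a field, with an embedded point $x$. We claim that every SOD of $\Perf(X)$ is trivial.

Choose an injection $\iota\colon k(x)\to\OO_X$ and a linear form on $H^0(X,\OO_X)$ that is nonzero on the image of $\iota$. By adjunction this form defines $s\colon\OO_X\to f^!k$ with $s\iota\neq0$. Now $s\iota$ factors through $1\otimes s\colon k(x)\to k(x)\otimes f^!k$, which is the direct image of $s(x)$. Hence $s(x)\neq0$.

Given a SOD, let $a_0$ and $b_0$ be as in the proof of Theorem \ref{t:main}. One of them has support $X$, say $a_0$; the other case is symmetric. By Theorem \ref{t:main}(1), the support of any $b\in\cB$ misses $x$, so it is finite. The complex $a_0\otimes b^\vee$ has this same finite support, and $\bbR\Gamma(X,a_0\otimes b^\vee)=\RHom(b,a_0)=0$. So the support is empty and $b=0$, which proves the claim.

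If $X$ is $\mathbb P^1$ with one embedded point $x$, then $\Bs|f|=X$, so the base locus alone gives no information. Indeed, away from $x$ the fibres of $f^!k$ are concentrated in degree $-1$, while $H^{-1}(X,f^!k)=H^1(X,\OO_X)^*=0$.
\end{eg}

\end{document}
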